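# A short proof of the uniform bounds for the critical-order Lane–Emden system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dai and Wu proved that positive solutions of $(-\Delta)^{n/2}u=v^p$, $(-\Delta)^{n/2}v=u^q$, with Navier conditions in a strictly convex domain of $\mathbb R^n$, satisfy $\|u\|_\infty\le C$ uniformly when $pq-1\ge\kappa$ and $p\le Kq$. We give a short proof that needs neither a Harnack inequality nor sharp estimates of derivatives. Its main step is to truncate the logarithmic kernel at height $q$. One more paragraph gives $\|u\|_\infty\le C(1+q^{-1}\log p)$ with no comparability assumption. In the plane, this proves a conjecture of Kamburov and Sirakov.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be a bounded domain and let $m=\lceil n/2\rceil$. Put $L=-\Delta$ if $n$ is even. If $n$ is odd, put
$$
Lw(x)=(-\Delta)^{1/2}w(x)=c_n\,\mathrm{P.V.}\int_{\mathbb R^n}\frac{w(x)-w(y)}{|x-y|^{n+1}}\,dy .
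$$
As in [DW], we define $(-\Delta)^{n/2}=L(-\Delta)^{m-1}$. We study
$$
(-\Delta)^{n/2}u=v^p,\qquad (-\Delta)^{n/2}v=u^q,\qquad u,v>0\quad\text{in }\Omega, \tag{1}
$$
and we assume throughout that
$$
p\ge1,\qquad q\ge 1,\qquad pq-1\ge\kappa>0 .
$$

A *solution* is a pair in $C^n(\Omega)$ (in $C^{n,\alpha}_{\rm loc}(\Omega)$ for some $\alpha>0$ if $n$ is odd) that satisfies (1) and the Navier conditions. These conditions say that
$$
u_j=(-\Delta)^ju,\qquad v_j=(-\Delta)^jv\qquad(0\le j\le m-1),
$$
extended by zero outside $\Omega$, are continuous on $\mathbb R^n$. This class includes all the solutions considered in [DW].

### Previous results

For the single equation in the plane, bounds independent of the exponent were proved by Ren and Wei [RW] for least-energy solutions and by Kamburov and Sirakov [KS1] for all positive solutions. Dai and Duyckaerts [DD] treated even $n\ge4$, and Chen and Wu [CW] treated odd $n\ge3$. Kamburov and Sirakov [KS2] treated the planar system with comparable exponents. In higher dimensions the result for the system is the following.

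**Theorem A** (Dai–Wu [DW, Theorem 1.1]). *Let $n\ge3$ and let $\Omega$ be bounded, smooth and strictly convex. Let $(u,v)$ be a solution with $u,v\in C^{n-2}(\overline\Omega)$ if $n$ is even, and $u,v\in C^{n-1}(\overline\Omega)\cap C_0^{n-2}(\Omega)$ if $n$ is odd. If $p\le Kq$, then $\|u\|_\infty\le C(n,\Omega,\kappa,K)$. If $q\le Kp$, then $\|v\|_\infty\le C(n,\Omega,\kappa,K)$.*

The proof in [DW] is the only one I know of.

For arbitrary exponents in a smooth planar domain, Kamburov and Sirakov conjectured that both maxima are at most $C(\kappa,\Omega)\log(pq)$, and they proved this for $p=1$ [KS2]. Guo and Pu [GP, Proposition 2.2] recently proved, in the plane and for $p\ge q\ge2$, that
$$
\|u\|_\infty\le C\Big(1+\frac1q\log\frac{p+1}{q+1}\Big)
$$
under the additional hypothesis that $q\int_\Omega\nabla u\cdot\nabla v$ is bounded. In the disc they showed that $\|u\|_\infty$ is comparable to $1+q^{-1}\log p$ for these exponents [GP, Proposition C.3].

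### What is new

The main contribution is a short proof of the following statement.

**Theorem 1.** *Let $n\ge3$ and let $\Omega$ be a bounded convex $C^1$ domain. There is $C=C(n,\Omega,\kappa)$ such that every solution satisfies*
$$
\|u\|_\infty\le C\Big(1+\frac pq\Big),\qquad \|v\|_\infty\le C\Big(1+\frac qp\Big).
$$

This contains Theorem A, with the constant $C(1+K)$. It needs neither strict convexity nor the hypothesis $u,v\in C_0^{n-2}(\Omega)$. Removing the latter matters: if it is read as the vanishing on $\partial\Omega$ of all derivatives of order at most $n-2$, it is incompatible with Hopf's lemma.

A short additional argument gives a stronger bound.

**Theorem 2.** *Under the hypotheses of Theorem 1, and also when $n=2$ and $\Omega$ is any bounded $C^2$ domain, there is $C=C(n,\Omega,\kappa)$ such that every solution satisfies*
$$
\|u\|_\infty\le C\Big(1+\frac{\log p}{q}\Big),\qquad \|v\|_\infty\le C\Big(1+\frac{\log q}{p}\Big).
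$$

Thus $p\le Kq$ in Theorem A can be weakened to $p\le K^q$. Since $\log(pq)\ge\log(1+\kappa)$, the case $n=2$ proves the conjecture of [KS2]. By [GP], the bound has the optimal order in the disc. I make no claim of optimality for $n\ge3$.

### Why the proof is simpler

Write $M=\|u\|_\infty$ and $N=\|v\|_\infty$. The proof in [DW], like those in [DD, KS2], shows that $u\ge(1-c/q)M$ on a ball of exactly the right size. To reach this precision, [DW] uses:

- bounds for the regular part of the Navier Green function and for its iterated Laplacians;
- an integration by parts formula for higher-order fractional operators;
- barriers that compare $M$ with $N$;
- two rounds of estimates for $\Delta u$ and $\Delta v$, each followed by the inhomogeneous Harnack inequality.

We use none of these. We compare $M$ with the norm $\|u\|_q$, and for this it suffices to know $u$ up to a constant factor. The result is
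$$
M\le C\Big(1+\frac pq\log^+N\Big), \tag{2}
$$
an inequality in the spirit of Brezis and Gallouët [BG]. Together with its mirror image, it gives Theorem 1 at once.

In the plane, Guo and Pu also use (2), and absorb the logarithm as we do, but they derive it from their energy hypothesis. The new point is that (2) holds without any such hypothesis (Step 2 of Section 4).

We retain the classical moving-plane step at the boundary and prove it in full in Section 3. The only outside facts used for Theorem 1 are the maximum principle and the classical Green kernels of $-\Delta$ and $(-\Delta)^{1/2}$ in a ball and in $\mathbb R^n$.

### Conventions

In Sections 2–4 we assume the hypotheses of Theorem 1. Positive constants $c,C$ depend only on $n,\Omega,\kappa$ (and on $\delta$ in Lemma 3). We write $d(x)=\operatorname{dist}(x,\mathbb R^n\setminus\Omega)$.

Arrange $u_0,\dots,u_{m-1},v_0,\dots,v_{m-1}$ in a cycle, and call these functions the *components*. Each component $w$ satisfies
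$$
(-\Delta)^{a/2}w=g\ \text{ in }\Omega,\qquad w=0\ \text{ outside }\Omega, \tag{3}
$$
where $a\in\{1,2\}$ and $g$ is the next component raised to the power $1$, $p$ or $q$. The maximum principle, applied successively starting from $u_{m-1}$ and $v_{m-1}$, shows that all components are positive in $\Omega$.

## 2. Comparison with a logarithmic potential

**Lemma 3.** *Let $\delta>0$, $\ell(z)=\log^+(\delta/|z|)$ and $f=v^p$. Then*
$$
u\le C\,(\ell*f+\|f\|_1)\quad\text{in }\Omega, \tag{4}
$$
$$
\ell*f\le Cu\quad\text{in }\{d>(m+1)\delta\}. \tag{5}
$$
*The same holds with $(u,v^p)$ replaced by $(v,u^q)$.*

*Proof.* Put $k_a(z)=|z|^{a-n}$ and $k_a^\delta=k_a\mathbf 1_{\{|z|<\delta\}}$. For $a\in\{1,2\}$, the fundamental solution of $(-\Delta)^{a/2}$ is a positive multiple of $k_a$. The Green function of $B_R(0)$ with pole $0$ is a positive multiple of
$$
k_a(y)\int_0^{R^2/|y|^2-1}t^{a/2-1}(1+t)^{-n/2}\,dt
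$$
(see [B] for $a=1$). For $R=2\delta$, this is at least $c\,k_a^\delta(y)$.

By the maximum principle, a component $w$ in (3) lies below the whole-space potential of $g$. If $d(x)>2\delta$, it also lies above the Green potential of $g$ in $B_{2\delta}(x)$. Hence
$$
w\le C\,k_a*g\ \text{ in }\Omega,\qquad w\ge c\,k_a^\delta*g\ \text{ in }\{d>2\delta\}. \tag{6}
$$

These kernels compose in the usual way. For $a,b>0$ and $x,y\in\Omega$,
$$
\int_\Omega k_a(x-z)k_b(z-y)\,dz\le
\begin{cases}C\,k_{a+b}(x-y),&a+b<n,\\ C\,(1+\ell(x-y)),&a+b=n.\end{cases}
$$
Indeed, the region $|z-x|<2|x-y|$ contributes at most $C|x-y|^{a+b-n}$, by scaling. Elsewhere the integrand is at most $C|z-x|^{a+b-2n}$.

In the other direction,
$$
\int k_a^\delta(z-y)k_b^\delta(y)\,dy\ge
\begin{cases}c\,k^\delta_{a+b}(z),&a+b<n,\\ c\,\ell(z),&a+b=n.\end{cases}
$$
Only $0<|z|<\delta$ needs checking. In the first case, integrate over the ball with diameter $[0,z]$, where $|y|,|z-y|\le|z|$. In the second, integrate over those $y$ with $|z|<|y|<\delta$ that make an angle at most $\pi/3$ with $z$. There $|z-y|\le|y|$, so the integrand is at least $|y|^{-n}$.

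Now apply (6) to $u_{m-1},\dots,u_0$ in turn. The orders $a$ add up to $n$. The lower bound starts on $\{d>2\delta\}$, and each of the $m-1$ further steps costs a distance $\delta$. This gives (4) and (5). ∎

## 3. The boundary

The next lemma is the boundary argument of de Figueiredo, Lions and Nussbaum [FLN], based on moving planes [GNN]. For the half-Laplacian we follow the direct method of Chen, Li and Li [CLL]. Dai and Wu use the same approach.

**Lemma 4.** *There is a compact set $E\subset\Omega$, depending only on $\Omega$, such that $u$ and $v$ attain their maxima in $E$ and*
$$
\int_\Omega u^q\le C\int_Eu^q,\qquad \int_\Omega v^p\le C\int_Ev^p .
$$

*Proof.* Fix a boundary point. Choose coordinates in which it is $0$ and $\Omega\subset\{x_1>0\}$. Put
$$
H_\lambda=\{x_1<\lambda\},\qquad x^\lambda=(2\lambda-x_1,x_2,\dots,x_n).
$$
The inner normal equals $e_1$ on $\partial\Omega\cap\{x_1=0\}$. By compactness, its first coordinate is positive on $\partial\Omega\cap\{x_1\le2\varepsilon\}$ for some $\varepsilon>0$. So a point of $\overline\Omega$ moving in the direction $e_1$ enters $\Omega$ and stays there while $x_1\le2\varepsilon$. Therefore $x^\lambda\in\Omega$ whenever $x\in\overline\Omega\cap H_\lambda$ and $\lambda\le\varepsilon$.

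For each component $w$ and $0\le\lambda\le\varepsilon$, put $W^\lambda(x)=w(x)-w(x^\lambda)$. Then $W^\lambda\le0$ on $H_\lambda\setminus\Omega$, with strict inequality on $H_\lambda\cap\partial\Omega$. Also $W^\lambda=0$ on $\partial H_\lambda$. Define
$$
\mu(\lambda)=\max_w\max_{\overline{H_\lambda}}W^\lambda\ge0 .
$$
This function is continuous, and $\mu(0)=0$. The powers in (3) are increasing and locally Lipschitz, so
$$
(-\Delta)^{a/2}W^\lambda\le A\,\mu(\lambda)\quad\text{in }\Omega\cap H_\lambda, \tag{7}
$$
where $A$ depends on the solution but not on $\lambda$.

We need one observation for the case $a=1$. If $W=W^\lambda$ attains its maximum over $\overline{H_\lambda}$ at $x\in\Omega\cap H_\lambda$, then
$$
(-\Delta)^{1/2}W(x)>\frac{c\,W(x)}{\lambda-x_1}. \tag{8}
$$
Indeed, since $W(y^\lambda)=-W(y)$, the left side equals $c_n$ times
$$
\int_{H_\lambda}\big(W(x)-W(y)\big)\Big(\frac1{|x-y|^{n+1}}-\frac1{|x-y^\lambda|^{n+1}}\Big)dy
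+2W(x)\int_{H_\lambda}\frac{dy}{|x-y^\lambda|^{n+1}} .
$$
The first integrand is nonnegative, and it is positive near $y=0$. The second integral equals $c/(\lambda-x_1)$.

We claim that $\mu(\varepsilon)=0$. Otherwise, let $\lambda_0<\varepsilon$ be the largest zero of $\mu$. Then every $W^{\lambda_0}$ is negative on $\overline\Omega\cap H_{\lambda_0}$. This is vacuous if $\lambda_0=0$. If $\lambda_0>0$, it follows from (7) and (8) when $a=1$, and from (7) and the strong maximum principle in the convex set $\Omega\cap H_{\lambda_0}$ when $a=2$.

Let $h>0$. By compactness, for $\lambda$ slightly larger than $\lambda_0$, every $W^\lambda$ is nonpositive on $\overline{H_\lambda}\setminus S$, where
$$
S=\Omega\cap\{\lambda-h<x_1<\lambda\}.
$$
So the value $\mu=\mu(\lambda)>0$ is attained in $S$ by some $W^\lambda$.

- If this component has $a=1$, then (7) and (8) give $c\mu/h\le A\mu$.
- If it has $a=2$, comparison in $S$ with $\frac12A\mu\,(h^2-(\lambda-x_1)^2)$ gives $\mu\le\frac12Ah^2\mu$.

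Both are impossible for small $h$. This proves the claim.

Thus each boundary point has an open ball $B$ around it and a reflection $R$, both independent of the solution, such that
$$
R\overline B\subset\Omega,\qquad u\le u\circ R\ \text{ and }\ v\le v\circ R\ \text{ on }B .
$$
Cover $\partial\Omega$ by finitely many such balls $B_1,\dots,B_J$, with reflections $R_1,\dots,R_J$. The lemma holds with $C=J+1$ and
$$
E=\Big(\overline\Omega\setminus\bigcup_jB_j\Big)\cup\bigcup_jR_j\overline{B_j}. \qquad ∎
$$

## 4. Proof of Theorem 1

Fix $\delta=\operatorname{dist}(E,\partial\Omega)/(m+2)$, so that (5) holds on $E'=\{x:\operatorname{dist}(x,E)<\delta\}$. As before, $f=v^p$.

**Step 1: integral bounds.** By Lemma 4, (5) and Hölder's inequality,
$$
\|v\|_p^p\le C\int_Ef\le C\int_{E'}\ell*f\le C\int_\Omega u\le C_0\|u\|_q .
$$
Likewise $\|u\|_q^q\le C_0\|v\|_p$, and we may take $C_0\ge1$. Hence $\|u\|_q^{pq-1}\le C_0^{p+1}$. Since $(p+1)/(pq-1)\le1+2/\kappa$, we obtain
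$$
\|u\|_q\le C,\qquad \|f\|_1\le C. \tag{9}
$$

**Step 2: proof of (2).** Translate so that $0\in E$ and $u(0)=M$. The ball $B=B_{\delta e^{-q}}(0)\subset E'$ satisfies
$$
|B|^{1/q}=e^{-n}|B_\delta|^{1/q}\ge c.
$$
By (9), it therefore contains a point $x$ with $u(x)\le C$.

For every $y$ we have $|x-y|\le2\max\{|y|,\delta e^{-q}\}$, and so
$$
\min\{\ell(y),q\}\le\ell(x-y)+\log2 .
$$
Multiply by $f(y)$ and integrate. By (5) and (9),
$$
\int\min\{\ell,q\}\,f\le Cu(x)+\|f\|_1\le C. \tag{10}
$$

Put $s=p\log^+N$, so that $f\le e^s$. We have
$$
\ell=\min\{\ell,s\}+(\ell-s)^+\le\Big(1+\frac sq\Big)\min\{\ell,q\}+(\ell-s)^+ .
$$
The function $(\ell(y)-s)^+=\ell(e^sy)$ has integral $e^{-ns}\|\ell\|_1$. Thus (4), (9) and (10) give
$$
M\le C\Big(1+\int\ell f\Big)\le C\Big(1+\frac sq+e^{(1-n)s}\Big)\le C\Big(1+\frac pq\log^+N\Big).
$$

**Step 3: conclusion.** By symmetry, $N\le C(1+\frac qp\log^+M)$. Since $\log(1+t)\le t$, it follows that
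$$
\log^+N\le C+\frac qp\log^+M.
$$
Inserting this in (2), we get
$$
M\le C\Big(1+\frac pq+\log^+M\Big).
$$
As $C\log^+M\le M/2+C'$, this gives $M\le C(1+p/q)$. The bound for $N$ follows by symmetry. This proves Theorem 1, and with it Theorem A. ∎

## 5. Proof of Theorem 2

We replace Step 3 by a direct comparison of $N^p$ with $M^q$. It is a mean-value version of a step in the proof of [KS2, Theorem 1.1]. The same combination of the mean value and Jensen inequalities is used for the planar equation in [BT].

**The case $n\ge3$.** By (2), we may assume $M,N\ge1$. The upper bound in (6), applied $m-1$ times, gives $-\Delta v\le C_1M^q$. Let $y_0\in E$ be a maximum point of $v$. Then $v+C_1M^q|x-y_0|^2/(2n)$ is subharmonic.

Take $r=c\,(pM^q)^{-1/2}$ with $c\le\delta$ small. The mean value inequality gives
$$
\frac1{|B_r|}\int_{B_r(y_0)}v\ \ge\ N-C_1M^qr^2\ \ge\ N\Big(1-\frac1{2p}\Big).
$$
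By (9), Jensen's inequality and $(1-\frac1{2p})^p\ge\frac12$,
$$
C\ge\int_{B_r(y_0)}v^p\ge\tfrac12|B_r|\,N^p .
$$
Hence $N^p\le C(pM^q)^{n/2}$. Inserting this in (2) gives
$$
M\le C\Big(1+\frac{\log p}q+\log M\Big).
$$
We absorb $\log M$ as before. The bound for $N$ follows by symmetry.

**The case $n=2$.** Let $\Omega$ be any bounded $C^2$ domain. In place of Lemma 4 and Step 1, we use the following classical consequence of moving planes and the Kelvin transform, stated in [KS2, Proposition 2.1]:

> There is $\delta_0=\delta_0(\Omega)>0$ such that $u$ and $v$ attain their maxima in $\{d>\delta_0\}$. Moreover, $\int_\Omega u^q$ and $\int_\Omega v^p$ are at most $C(\kappa,\Omega)$.

This gives (9). Take $E=\{d\ge\delta_0\}$ and $\delta=\delta_0/3$. Comparison with discs shows that the Dirichlet Green function of $\Omega$ satisfies
$$
G(x,y)\le\frac1{2\pi}\log\frac{\operatorname{diam}\Omega}{|x-y|},\qquad
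G(x,y)\ge\frac1{2\pi}\,\ell(x-y)\quad\text{if }d(x)>\delta .
$$
So (4) and (5) hold. Step 2 of Section 4 and the argument above now apply unchanged, because $-\Delta v=u^q\le M^q$. ∎

## References

[B] C. Bucur, Some observations on the Green function for the ball in the fractional Laplace framework, *Commun. Pure Appl. Anal.* 15 (2016), 657–699.

[BG] H. Brezis and T. Gallouët, Nonlinear Schrödinger evolution equations, *Nonlinear Anal.* 4 (1980), 677–681.

[BT] *On bubble tree convergence in the two-dimensional Lane–Emden problem*, arXiv:2612.16443 (2026).

[CLL] W. Chen, C. Li and Y. Li, A direct method of moving planes for the fractional Laplacian, *Adv. Math.* 308 (2017), 404–437.

[CW] W. Chen and L. Wu, Uniform a priori estimates for solutions of higher critical order fractional equations, *Calc. Var. Partial Differential Equations* 60 (2021).

[DD] W. Dai and T. Duyckaerts, Uniform a priori estimates for positive solutions of higher order Lane–Emden equations in $\mathbb R^n$, *Publ. Mat.* 65 (2021), 319–333.

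[DW] W. Dai and L. Wu, Uniform a priori estimates for $n$-th order Lane–Emden system in $\mathbb R^n$ with $n\ge3$, arXiv:2208.00645 (2022).

[FLN] D. G. de Figueiredo, P.-L. Lions and R. D. Nussbaum, A priori estimates and existence of positive solutions of semilinear elliptic equations, *J. Math. Pures Appl.* 61 (1982), 41–63.

[GNN] B. Gidas, W.-M. Ni and L. Nirenberg, Symmetry and related properties via the maximum principle, *Comm. Math. Phys.* 68 (1979), 209–243.

[GP] Q. Guo and Y. Pu, Concentration of positive solutions to the planar Lane–Emden system with two large exponents, arXiv:2612.03324 (2026).

[KS1] N. Kamburov and B. Sirakov, Uniform a priori estimates for positive solutions of the Lane–Emden equation in the plane, *Calc. Var. Partial Differential Equations* 57 (2018), article 164.

[KS2] N. Kamburov and B. Sirakov, Uniform a priori estimates for positive solutions of the Lane–Emden system in the plane, arXiv:2205.02587 (2022).

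[RW] X. Ren and J. Wei, On a two-dimensional elliptic problem with large exponent in nonlinearity, *Trans. Amer. Math. Soc.* 343 (1994), 749–763.
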